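\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Standing assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newlist{thmenum}{enumerate}{1}
\setlist[thmenum]{label=(\alph*)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\PP}{\mathcal P_2(\R)}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\dd}{\mathrm d}
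\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}

\title{Convergence of the Wasserstein Gradient Flow\\ of the Sinkhorn Divergence on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Wasserstein gradient flow of the Sinkhorn divergence to a fixed target. Carlier, Chizat and Laborde asked whether this flow reaches its target, which is known for non-singular Gaussian sources and Gaussian targets. We treat the quadratic cost on the real line, for any regularization and compactly supported targets. We prove that there is no spurious local minimizer: every stationary point other than the target is a finite sum of Dirac masses, one of which is linearly repelling. If the target is finitely supported, or has a generic smooth density, the flow converges to it from every atomless initial measure with finite second moment. For an arbitrary target such a flow can have no other limit, and any system of $N$ distinct particles ends at a distance from the target which vanishes as $N\to+\infty$, uniformly in the initialization. The analysis rests on the self-transport change of variables, in which multiplication by a polynomial becomes a differential operator whose factorization counts the zeros of the velocity field.
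\end{abstract}

\section{Introduction}

A simple way to fit a probability distribution $\mu$ to a target $\nu$ is to choose a loss and to move the mass of $\mu$ in the direction of steepest descent. The resulting evolution is a Wasserstein gradient flow \cite{AGS}. Its long term behavior is well understood when the loss is convex along Wasserstein geodesics. Most losses used in practice are only convex along mixtures, and then the flow could stop before it reaches the target. We study this issue for the Sinkhorn divergence. We first recall the loss and the question, and then the change of variables that we borrow from Hardion and Lavenant \cite{HL}.

\paragraph{The Sinkhorn divergence}

For $\varepsilon>0$ and probability measures $\mu,\nu$ on $\R^d$ with finite second moments, the entropic optimal transport cost is
\begin{equation}\label{eq:OT}
\OT_\varepsilon(\mu,\nu)\coloneqq\min_{\pi\in\Pi(\mu,\nu)}\iint\frac{|x-y|^2}{2}\,\dd\pi(x,y)+\varepsilon\,\mathrm{KL}(\pi|\mu\otimes\nu),
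\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings. Removing its bias gives the Sinkhorn divergence \cite{genevay}
\[
S_\varepsilon(\mu,\nu)\coloneqq\OT_\varepsilon(\mu,\nu)-\tfrac12\OT_\varepsilon(\mu,\mu)-\tfrac12\OT_\varepsilon(\nu,\nu).
\]

\begin{theorem}[{\cite[Theorem 1]{feydy}}]\label{thm:feydy}
If $\mu,\nu$ are compactly supported, then $S_\varepsilon(\mu,\nu)\geq0$, and equality holds only for $\mu=\nu$.
\end{theorem}

\paragraph{The flow and the question of its convergence}

The Wasserstein gradient flow of $S_\varepsilon(\cdot,\nu)$ is
\begin{equation}\tag{SF}\label{eq:SF}
\partial_t\mu_t+\mathrm{div}(\mu_tv_{\mu_t})=0,\qquad v_\mu\coloneqq-\nabla(f_{\mu,\nu}-f_\mu),
\end{equation}
where $f_{\mu,\nu}$ and $f_\mu$ are the Schr\"odinger potentials from $\mu$ to $\nu$ and from $\mu$ to itself. It was proposed for data fitting in \cite{feydy}, and it drives several recent generative models \cite{zhu,he,han}.

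Carlier, Chizat and Laborde proved that the flow is well-posed on compact domains, and left its convergence to $\nu$ as an open question \cite[Section 4.2]{CCL}. A condition on the initial measure is needed, because a Dirac mass never splits. Hardion and Lacombe \cite{HLa} proved convergence for a Gaussian target and a non-singular Gaussian source. They suggested that it should hold whenever the source has a density \cite[Section 6]{HLa}.

Even in dimension one, $S_\varepsilon(\cdot,\nu)$ is not geodesically convex in general. The Dirac mass at the mean of $\nu$ is stationary, and there are stationary measures with more atoms. If all the atoms of such a measure attracted the surrounding mass, it could capture a flow started from a smooth density.

\paragraph{A change of variables}

The article \cite{HL} deals with a different evolution, in which the energy is a potential energy $\int V\dd\mu$ and the Sinkhorn divergence provides the metric. It is analyzed in the variable $b=\exp(-f_\mu/\varepsilon)$, which comes from \cite{feydy,RGSD}. If $H$ is the kernel operator of the problem, then $b=H[a]$ for a non-negative measure $a$, and $\mu=ba$. A central role is played by the operator
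\[
V^*=HVH^{-1}.
\]
If $V\geq0$ then $V^*b$ is positive everywhere, unless $a$ is concentrated on the zeros of $V$. This is the reason why all critical points are global minimizers in \cite{HL}.

We apply this change of variables to \eqref{eq:SF}, where a similar positivity appears. The velocity is the logarithmic derivative of a ratio $\tb/b$ of two functions of the above form. Given a stationary measure with atoms $x_1,\dots,x_n$, we introduce the auxiliary potential $V(y)=\prod_i(y-x_i)^2$. On the line, $V^*$ is then a differential operator of order $2n$ which annihilates $b$, and the sign of $V^*\tb$ limits the oscillations of $\tb/b$. They are too few for all the atoms to be attracting.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
On the real line, for every $\varepsilon>0$ and every compactly supported target, we show that the Sinkhorn divergence has no spurious local minimizer (Theorem~\ref{thm:crit}). We deduce that \eqref{eq:SF} converges to the target from every atomless initial measure, for all finitely supported targets and for generic smooth ones, and we obtain a global guarantee for particle systems with arbitrary targets (Theorem~\ref{thm:main}).
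\end{minipage}}
\end{center}

\paragraph{Contributions and outline}

Section~\ref{sec:prelim} introduces the change of variables and constructs the flow for initial measures with finite second moment. The results are stated in Section~\ref{sec:main}. In Section~\ref{sec:structure} we count the zeros of the velocity and describe the critical points. Section~\ref{sec:long} turns this description into statements on the flow. There we must rule out that a trajectory drifts forever along a continuum of critical points. We do so for a class of targets that we call rigid, and Section~\ref{sec:rigid} shows that finitely supported targets and generic smooth targets are rigid.

We do not know whether non-rigid targets exist. For such a target we prove that a flow from an atomless measure has no limit other than $\nu$, but we do not prove that it has a limit. All our results are specific to dimension one.

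\subsection{Related work}

To our knowledge, convergence of \eqref{eq:SF} to the target at fixed $\varepsilon$ appears in the literature only in the Gaussian setting of \cite{HLa}, where explicit formulas are available. For compactly supported measures on $\R^d$, global well-posedness is shown in \cite{han}, and Feng \cite{feng} bounds the long-time Wasserstein distance to the target. The work \cite{he} shows that a stationary measure with a smooth positive density is the target, and discusses empirical measures. Since a limit of the flow can be singular, we have to analyze the singular stationary points.

The same question has been studied for Maximum Mean Discrepancies \cite{arbel}, with global results for non-smooth kernels such as the Coulomb kernel \cite{BV,CCCF}. Statements of the form ``if the flow converges, then its limit is a global minimizer'' go back to Chizat and Bach \cite{CB}, whose proof uses a homogeneity which is absent here.

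Several of our tools are classical. Factorizing a differential operator in order to apply Rolle's theorem is due to P\'olya \cite{polya}. Testing against $\prod_i(y-x_i)^2$ is the basic device of the theory of moments and Chebyshev systems \cite{KS}, and the identity for orthogonal polynomials in Lemma~\ref{lm:factor} is the one behind the Toda lattice \cite{moser}. Ax's theorem \cite{ax} is a known way to show that solutions of exponential systems are isolated, see for instance \cite{kirby}. The dimension count in Proposition~\ref{prop:generic} is in the spirit of \cite{BC}.

\subsection{Notations and setting}

We write $\PP$ for the probability measures on $\R$ with finite second moment. It is endowed with the Wasserstein distance $W_2$, and convergence of measures refers to $W_2$ unless stated otherwise. The dilation $x\mapsto x/\sqrt\varepsilon$ turns $S_\varepsilon$ into $\varepsilon S_1$ and maps flows to flows, so there is no loss of generality in taking $\varepsilon=1$. We set
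\[
k(x,y)\coloneqq e^{-(x-y)^2/2},\qquad H[\sigma](x)\coloneqq\int k(x,y)\,\dd\sigma(y).
\]
Zeros of analytic functions are counted with multiplicity.

\begin{assumption}
We have $d=1$ and $\varepsilon=1$. The target $\nu$ is a probability measure supported in $[-R,R]$, where $R>0$ is arbitrary. We write $S(\mu)\coloneqq S_1(\mu,\nu)$.
\end{assumption}

\section{Preliminaries on the flow}\label{sec:prelim}

\subsection{Schr\"odinger potentials and the change of variables}

We use the following standard facts \cite[Sections 2--4]{nutz}. The optimal plan in \eqref{eq:OT} has density $e^{f(x)+g(y)}k(x,y)$ with respect to $\mu\otimes\nu$, where $f\in L^1(\mu)$ and $g\in L^1(\nu)$. It is the only coupling with a density of this form, for measurable $f,g$, and the pair $(f,g)$ is unique up to the shifts $(f+\lambda,g-\lambda)$. This pair attains the maximum in
\begin{equation}\label{eq:dual}
\OT_1(\mu,\nu)=\max_{f\in L^1(\mu),\,g\in L^1(\nu)}\int f\dd\mu+\int g\,\dd\nu+1-\iint e^{f(x)+g(y)}k(x,y)\,\dd\mu(x)\dd\nu(y).
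\end{equation}

For the transport of $\mu\in\PP$ to itself we choose $f=g=f_\mu$. Following \cite{RGSD,HL} we set
\begin{equation}\label{eq:b}
a\coloneqq e^{f_\mu}\mu,\quad b\coloneqq H[a]=e^{-f_\mu},\qquad\text{so that}\quad\mu=ba,\quad\iint k\,\dd a\,\dd a=1.
\end{equation}
The last identity says that $b$ lies on the unit sphere of the reproducing kernel Hilbert space of $k$. We use it through the inequality
\begin{equation}\label{eq:CS}
\iint k\,\dd a\,\dd\sigma\leq1\qquad\text{for all }\sigma\geq0\text{ such that }\iint k\,\dd\sigma\,\dd\sigma=1.
\end{equation}
This is the Cauchy--Schwarz inequality in $L^2(\R)$, because $k(x,y)=\int G(z-x)G(z-y)\dd z$ for a Gaussian function $G$. In particular it holds even if $a$ or $\sigma$ has infinite mass.

For the transport of $\mu$ to $\nu$ we normalize $g$ so that $\ta\coloneqq e^g\nu$ is a probability measure, and we set
\begin{equation}\label{eq:tb}
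\tb\coloneqq H[\ta]=e^{-f_{\mu,\nu}},\qquad\text{so that}\quad\nu=H[\mu/\tb]\,\ta.
\end{equation}
These formulas extend the potentials to all of $\R$, and the velocity becomes
\begin{equation}\label{eq:v}
v_\mu(x)=\Big(\log\frac{\tb}{b}\Big)'(x)=\int y\,\frac{k(x,y)}{\tb(x)}\,\dd\ta(y)-\int y\,\frac{k(x,y)}{b(x)}\,\dd a(y).
\end{equation}
The two integrals are the conditional means of the two optimal plans.

\begin{lemma}\label{lm:basic}
Let $\mu\in\PP$.
\begin{thmenum}
\item We have $0<b\leq1$ and $a([x-1,x+1])\leq e^{1/2}$ for all $x$. The functions $b$ and $\tb$ extend to entire functions, and $v_\mu$ is real analytic.
\item We have $v_\mu'\leq R^2$ and $\|v_\mu+\mathrm{id}\|_{L^4(\mu)}\leq R+2$.
\item The function $v_\mu$ vanishes identically if and only if $\mu=\nu$.
\end{thmenum}
\end{lemma}

\begin{proof}
Taking $\sigma=\delta_x$ in \eqref{eq:CS} gives $b(x)\leq1$, and the rest of (a) follows.

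Differentiating \eqref{eq:v} expresses $v_\mu'$ as the difference of the two conditional variances, the first of which is at most $R^2$. Let $(X,X')$ have law $k\,a\otimes a$. Applying \eqref{eq:CS} to a translate of $a$, we get
\[
\Ex\,e^{\pm(X-X')}=e^{1/2}\iint k(x\mp1,y)\,\dd a(x)\dd a(y)\leq e^{1/2}.
\]
Hence $\Ex(X-X')^4\leq24(e^{1/2}-1)\leq16$. By \eqref{eq:v}, $|v_\mu(X)+X|\leq R+|\Ex[X-X'|X]|$, which gives (b).

If $v_\mu\equiv0$ then $\tb=\lambda b$ for some $\lambda>0$. By injectivity of the Laplace transform $\ta=\lambda a$, and \eqref{eq:tb} gives $\nu=H[a]a=\mu$. The converse follows from the uniqueness of the potentials.
\end{proof}

\begin{lemma}\label{lm:cont}
Let $\mu_j\to\mu$ and $\nu_j\to\nu$, with all $\nu_j$ supported in $[-R,R]$. Then the corresponding functions $b_j,\tb_j$ converge to $b,\tb$ locally uniformly on $\C$. In particular the velocities and their derivatives converge locally uniformly on $\R$.
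\end{lemma}

\begin{proof}
By Lemma~\ref{lm:basic}(a), any subsequence has a further subsequence along which $a_j\to a_\infty$ vaguely and $\ta_j\to\ta_\infty$ weakly. The same bound and the decay of $k$ give $b_j\to H[a_\infty]$ and $\tb_j\to H[\ta_\infty]$ locally uniformly on $\C$. The optimal plans $k\,a_j\otimes a_j$ and $k\,(\mu_j/\tb_j)\otimes\ta_j$ converge vaguely to the analogous expressions. They are tight, so their limits belong to $\Pi(\mu,\mu)$ and $\Pi(\mu,\nu)$. These limits have densities of the form which characterizes the optimal plan. Thus $a_\infty=a$ and $\ta_\infty=\ta$.
\end{proof}

\subsection{Well-posedness}

We call \emph{flow} a continuous curve $(\mu_t)_{t\geq0}$ in $\PP$ which solves \eqref{eq:SF} in the sense of distributions. The next result is known for compactly supported data \cite{CCL,han}. We include a proof which covers all initial measures in $\PP$. For $X\in L^2(0,1)$, seen as a random variable, we write $\mathcal S(X)\coloneqq S(\law(X))$ and $\mathbf v(X)\coloneqq v_{\law(X)}(X)$. The dissipation is $\mathcal I(\mu)\coloneqq\int v_\mu^2\,\dd\mu$.

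\begin{proposition}\label{prop:flow}
The function $\mathcal S$ is of class $\mathcal C^1$ on $L^2(0,1)$, with gradient $-\mathbf v$. From each $\mu_0\in\PP$ starts a unique flow, and $\mu_t$ depends continuously on $\mu_0$. Moreover:
\begin{thmenum}
\item $\mu_t$ is the image of $\mu_0$ by the flow map of $\dot x=v_{\mu_t}(x)$, which is strictly increasing;
\item the set $\{\mu_t:t\geq0\}$ is relatively compact;
\item $\frac{\dd}{\dd t}S(\mu_t)=-\mathcal I(\mu_t)$ and $\int_0^{+\infty}\mathcal I(\mu_t)\dd t<+\infty$.
\end{thmenum}
\end{proposition}

\begin{proof}
Take $\mu,\hat\mu\in\PP$, and let $\hat a,\hat b$ be associated with $\hat\mu$ by \eqref{eq:b}. The functions $\log b$ and $\log\tb$ have at most quadratic growth: they are non-positive, and become convex after adding $x^2/2$. Using the potentials of $(\mu,\nu)$ as competitors in \eqref{eq:dual} gives
\[
\OT_1(\hat\mu,\nu)-\OT_1(\mu,\nu)\geq-\int\log\tb\;\dd(\hat\mu-\mu).
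\]
Next, $-\frac12\OT_1(\hat\mu,\hat\mu)=\int\log\hat b\,\dd\hat\mu\geq\int\log b\,\dd\hat\mu$, because Jensen's inequality and \eqref{eq:CS} yield $\int\log(b/\hat b)\dd\hat\mu\leq\log\int b\,\dd\hat a\leq0$. Therefore $S(\hat\mu)-S(\mu)\geq\int\log(b/\tb)\,\dd(\hat\mu-\mu)$. As $v_\mu'\leq R^2$, we obtain
\begin{equation}\label{eq:semiconvex}
\mathcal S(\hat X)\geq\mathcal S(X)-\langle\mathbf v(X),\hat X-X\rangle_{L^2}-\frac{R^2}{2}\|\hat X-X\|_{L^2}^2.
\end{equation}
If $X_j\to X$ in $L^2$, then $\mathbf v(X_j)+X_j$ converges in probability by Lemma~\ref{lm:cont}, and it is bounded in $L^4$ by Lemma~\ref{lm:basic}(b). So $\mathbf v$ is continuous on $L^2$. Writing \eqref{eq:semiconvex} in both directions, we see that $\mathcal S$ is $\mathcal C^1$ with gradient $-\mathbf v$, and that $\mathcal S+\frac{R^2}2\|\cdot\|^2_{L^2}$ is convex.

By the theory of gradient flows of semi-convex functions on Hilbert spaces \cite[Chapter III]{brezis}, the equation $\dot X_t=\mathbf v(X_t)$ has a unique global solution, which is an $e^{R^2t}$-Lipschitz function of $X_0$. The laws of $X_t$ form a flow. Conversely, along any flow the field $v_{\mu_t}$ is continuous in time and locally Lipschitz in space, and $v_{\mu_t}'\leq R^2$. Its characteristics thus exist for all positive times and do not meet, and they transport $\mu_0$ to $\mu_t$ \cite[Proposition 8.1.8]{AGS}. So every flow comes from a solution of $\dot X_t=\mathbf v(X_t)$. This gives uniqueness and (a).

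Finally, $X_t-e^{-t}X_0=\int_0^te^{s-t}(\mathbf v(X_s)+X_s)\dd s$ has norm at most $R+2$ in $L^4$, which implies (b). The identity in (c) is the chain rule, and $S$ is bounded along the flow by (b).
\end{proof}

\section{Main results}\label{sec:main}

\begin{definition}
A measure $\mu\in\PP$ is \emph{critical} if $v_\mu=0$ on its support. An atom $x$ of a critical measure is \emph{repelling} if $v_\mu'(x)>0$.

For a vector $m=(m_1,\dots,m_n)$ of positive masses with sum $1$, we write $\Crit(\nu,m)$ for the set of $x\in\R^n$ such that $x_1<\dots<x_n$ and $\sum_im_i\delta_{x_i}$ is critical. The target $\nu$ is \emph{rigid} if, for all $n$ and $m$, every point of $\Crit(\nu,m)$ is isolated.
\end{definition}

\begin{theorem}[Critical points]\label{thm:crit}
Every critical measure $\mu\neq\nu$ is finitely supported and has a repelling atom. Consequently, no measure other than $\nu$ is a local minimizer of $S$, even with respect to the distance $W_\infty$.
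\end{theorem}

\begin{theorem}[Long term behavior]\label{thm:main}
Let $(\mu_t)_{t\geq0}$ be the flow starting from $\mu_0\in\PP$.
\begin{thmenum}
\item \emph{Global convergence.} If $\nu$ is rigid and $\mu_0$ has no atom, then $W_2(\mu_t,\nu)\to0$ as $t\to+\infty$.
\item \emph{Rigid targets.} Every finitely supported target is rigid. For every non-trivial compact interval $I$ and every $\kappa\in\{0,1,\dots,\infty\}$, the rigid targets form a residual subset of the positive probability densities of class $\mathcal C^\kappa$ on $I$, for the $\mathcal C^\kappa$ topology.
\item \emph{Arbitrary targets.} For any $\nu$, if $\mu_0$ has no atom and $\mu_t$ has a limit, then this limit is $\nu$.
\item \emph{Particles.} There is a function $\omega$, depending only on $R$, with $\omega(\eta)\to0$ as $\eta\to0$ and the following property. For any $\nu$, if $\mu_0$ is finitely supported and each of its atoms has mass at most $\eta$, then $\mu_t$ has a limit $\mu_\infty$, and
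\[
W_2(\mu_\infty,\nu)\leq\omega(\eta).
\]
\end{thmenum}
\end{theorem}

Items (a) and (b) cover, for instance, a Gaussian initialization and an arbitrary empirical target. Item (d) applies with $\eta=1/N$ to every configuration of $N$ distinct particles of equal mass, with no exceptional set. It also shows that, for any target, the flow converges from a generic initial measure.

\begin{corollary}
For every $\nu$, the set of $\mu_0$ whose flow converges to $\nu$ is a dense $G_\delta$ subset of $\PP$.
\end{corollary}

\begin{proof}
The accumulation points of a flow are critical (Lemma~\ref{lm:acc} below), hence compactly supported by Theorem~\ref{thm:crit}. By Theorem~\ref{thm:feydy} and Proposition~\ref{prop:flow}, $\mu_t\to\nu$ if and only if, for every $j\geq1$, there is $t$ with $S(\mu_t)<1/j$. For each $j$ this defines an open set of initial measures, which is dense by Theorem~\ref{thm:main}(d) and the continuity of $S$.
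\end{proof}

\begin{remark}[The condition on $\mu_0$ is sharp]
An atom of $\mu_0$ keeps its mass along the flow, so the flow cannot converge to a target whose atoms are all lighter. Thus $\mu_0$ is driven to every finitely supported target if and only if it has no atom.
\end{remark}

\section{The structure of critical points in the variable \texorpdfstring{$b$}{b}}\label{sec:structure}

In the original variables, $v_\mu$ depends on $\mu$ and $\nu$ through two nonlinear Schr\"odinger systems. In \eqref{eq:v}, the functions $b$ and $\tb$ are linear in $a$ and $\ta$, and it is enough to remember that these measures are non-negative and have the same supports as $\mu$ and $\nu$.

\subsection{Factorization of the operator \texorpdfstring{$V^*$}{V*}}

Let $D\coloneqq\partial_x+x$, so that $Dk(\cdot,y)=y\,k(\cdot,y)$. For a polynomial $V$ and a compactly supported measure $\sigma$, the operator of \cite{HL} is therefore
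\begin{equation}\label{eq:Vstar}
V^*H[\sigma]=H[V\sigma]=V(D)H[\sigma].
\end{equation}
When $V$ vanishes on the support of $a$, we factorize it in such a way that the first factor differentiates the ratio by $b$.

\begin{lemma}\label{lm:factor}
Assume that the support of $\mu$ consists of $n$ points $x_1,\dots,x_n$, and let $P(y)\coloneqq\prod_i(y-x_i)$. There exist positive analytic functions $h_0,\dots,h_{2n-1}$ on $\R$, with $h_0=b$, such that the following holds. For every compactly supported measure $\sigma$, the functions defined by
\begin{equation}\label{eq:chain}
u_0=H[\sigma],\qquad u_{j+1}=h_j\,(u_j/h_j)'
\end{equation}
satisfy $u_n=H[P\sigma]$ and $u_{2n}=H[P^2\sigma]$.
\end{lemma}

\begin{proof}
For each $x$, the scalar product of $L^2(k(x,\cdot)a)$ is definite on polynomials of degree less than $n$. So for $0\leq j\leq n$ there is a unique monic polynomial $p_j(x,\cdot)$ of degree $j$ which is orthogonal to all polynomials of lower degree. Its coefficients are analytic in $x$ by Cramer's rule. We have $p_0=1$ and $p_n=P$. For $j<n$ define
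\[
h_j(x)\coloneqq\int p_j(x,y)^2k(x,y)\,\dd a(y)>0,
\]
so that $h_0=b$. We claim that
\begin{equation}\label{eq:toda}
h_j\,\partial_x\Big(\frac{p_jk}{h_j}\Big)=p_{j+1}k\qquad\text{for }0\leq j<n.
\end{equation}
The left hand side equals $qk$, where $q=\partial_xp_j+(y-x-h_j'/h_j)p_j$ is a monic polynomial of degree $j+1$ in $y$. The integral $\int y^lp_jk\,h_j^{-1}\,\dd a(y)$ equals $0$ if $l<j$ and $1$ if $l=j$, whatever the value of $x$. Differentiating in $x$ gives $\int y^lq\,k\,\dd a(y)=0$ for all $l\leq j$. Hence $q=p_{j+1}$, which proves \eqref{eq:toda}.

By induction $u_j(x)=\int p_j(x,y)k(x,y)\dd\sigma(y)$ for $j\leq n$, and in particular $u_n=H[P\sigma]$. For $1\leq i\leq n$ we set $h_{n+i-1}\coloneqq k(\cdot,x_i)$. The corresponding step in \eqref{eq:chain} is the operator $D-x_i$. Thus $u_{2n}=P(D)u_n=H[P^2\sigma]$ by \eqref{eq:Vstar}.
\end{proof}

\subsection{The zeros of the velocity}

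\begin{proposition}\label{prop:zeros}
Assume that $\mu\neq\nu$ and that the support of $\mu$ consists of $n$ points. Then $v_\mu$ has at most $2n-1$ real zeros. If it has exactly $2n-1$, then it is positive near $+\infty$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lm:factor} with $\sigma=\ta$. Then $u_1=b\,(\tb/b)'=\tb\,v_\mu$ has the same zeros and the same sign as $v_\mu$. It does not vanish identically, by Lemma~\ref{lm:basic}(c).

Suppose first that $\ta$ is concentrated on the zeros of $P$. Then $u_n\equiv0$, so there is $1\leq j\leq n-1$ with $u_j\not\equiv0$ and $u_{j+1}\equiv0$. The function $u_j$ is a non-zero multiple of $h_j$ and has no zero. By Rolle's theorem $u_1$ has at most $j-1\leq n-2$ zeros, and we are done.

Otherwise $u_{2n}=H[P^2\ta]$ is positive everywhere. We prove by downward induction on $j$ that $u_j$ has at most $2n-j$ zeros, and that it is positive near $+\infty$ in case of equality. This holds for $j=2n$. Assume that it holds for $j+1$. As $(u_j/h_j)'=u_{j+1}/h_j$, Rolle's theorem gives the bound for $u_j$. If $u_j$ has exactly $2n-j$ zeros, the largest being $z$, then $u_{j+1}$ has $2n-j-1$ zeros in $(-\infty,z]$. By the induction hypothesis it has no other zero, and it is positive on $(z,+\infty)$. Hence $u_j/h_j$ increases on this interval from the value $0$, so it is positive there. The case $j=1$ is the statement.
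\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:crit}}]
Let $\mu\neq\nu$ be critical, and write $v=v_\mu$.

\medskip
\noindent\emph{The support is finite.}
The first integral in \eqref{eq:v} belongs to $[-R,R]$. The second one is the mean of the probability measure proportional to $e^{xy-y^2/2}\dd a(y)$. As $x\to+\infty$ it tends to the supremum of the support of $a$, which is that of $\mu$. If this supremum were infinite, we would have $v(x)\to-\infty$ while $v$ vanishes on the support. So the support is bounded above, and similarly below. As $v$ is analytic and not identically zero, the support consists of finitely many points $x_1,\dots,x_n$.

\medskip
\noindent\emph{One atom is repelling.}
Assume that $v'(x_i)\leq0$ for all $i$, and let $z_1<\dots<z_p$ be the atoms at which $v'<0$. Give the weight $1$ to each $z_l$, the weight $2$ to each other atom, and the weight $0$ to all the other points of $\R$. The order of vanishing of $v$ at a point is at least the weight of this point. The total weight is $2n-p$, so $p\geq1$ by Proposition~\ref{prop:zeros}.

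In each interval $(z_l,z_{l+1})$ the function $v$ passes from negative to positive values, so it has a zero of odd order. The weight of this zero is even, hence strictly smaller than its order. Therefore $v$ has at least $(2n-p)+(p-1)=2n-1$ zeros. By Proposition~\ref{prop:zeros} it has exactly $2n-1$ zeros and is positive near $+\infty$. But then the same reasoning applies to the interval $(z_p,+\infty)$ and yields at least $2n$ zeros, a contradiction.

\medskip
\noindent\emph{There is no spurious local minimizer.}
A local minimizer $\mu$ for $W_\infty$ is critical. Indeed, if $\chi\geq0$ is continuous with compact support, the derivative of $S((\mathrm{id}+s\chi v_\mu)_\sharp\mu)$ at $s=0$ is $-\int\chi v_\mu^2\dd\mu$ by Proposition~\ref{prop:flow}. If $\mu\neq\nu$, let $\bar x$ be a repelling atom, of mass $\bar m$. Define $\mu^s$ by moving one half of this atom to $\bar x+s$ and the other half to $\bar x-s$. Then
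\[
\frac{\dd}{\dd s}S(\mu^s)=-\frac{\bar m}{2}\big(v_{\mu^s}(\bar x+s)-v_{\mu^s}(\bar x-s)\big),
\]
which is negative for small $s>0$ by Lemma~\ref{lm:cont}.
\end{proof}

\section{Proof of the long term behavior}\label{sec:long}

We now prove items (a), (c) and (d) of Theorem~\ref{thm:main}. We first identify the limit of a convergent flow, and then show that the flow converges if $\mu_0$ is finitely supported or $\nu$ is rigid.

\subsection{Identification of the limit}

\begin{lemma}\label{lm:acc}
Every accumulation point of a flow as $t\to+\infty$ is critical.
\end{lemma}

\begin{proof}
Let $\mu_{t_j}\to\bar\mu$ with $t_j\to+\infty$. By Proposition~\ref{prop:flow}(c), $e_j\coloneqq\int_{t_j}^{t_j+1}\mathcal I(\mu_t)\dd t\to0$. Choose $s_j\in[t_j,t_j+1]$ with $\mathcal I(\mu_{s_j})\leq e_j$. As $W_2(\mu_{s_j},\mu_{t_j})^2\leq e_j$, we also have $\mu_{s_j}\to\bar\mu$. Lemma~\ref{lm:cont} gives $\int\chi v_{\bar\mu}^2\dd\bar\mu=0$ for every continuous $\chi$ with compact support.
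\end{proof}

\begin{lemma}\label{lm:repel}
Assume that $\mu_t\to\bar\mu$ and that $\bar\mu$ has a repelling atom of mass $\bar m$. Then $\mu_0$ has an atom of mass at least $\bar m$.
\end{lemma}

\begin{proof}
Let $\bar x$ be the repelling atom. By Lemma~\ref{lm:cont} there are $\rho,\lambda,t_0>0$ such that, with $J=[\bar x-\rho,\bar x+\rho]$ and for all $t\geq t_0$,
\[
v_{\mu_t}'\geq\lambda\ \text{ on }J,\qquad v_{\mu_t}(\bar x-\rho)<0<v_{\mu_t}(\bar x+\rho).
\]
After time $t_0$, no characteristic can enter $J$, and two characteristics which remain in $J$ separate at the exponential rate $\lambda$ at least. Let $J_t$ be the set of positions at time $t_0$ of the characteristics which belong to $J$ at time $t$. These sets are compact and non-increasing in $t$, and their diameter is at most $2\rho e^{-\lambda(t-t_0)}$. Moreover $\mu_{t_0}(J_t)=\mu_t(J)$, whose limit is at least $\bar m$. So $\bigcap_tJ_t$ is an atom of $\mu_{t_0}$ of mass at least $\bar m$. It comes from an atom of $\mu_0$ by Proposition~\ref{prop:flow}(a).
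\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(c)}]
The limit is critical by Lemma~\ref{lm:acc}, and it has no repelling atom by Lemma~\ref{lm:repel}. It equals $\nu$ by Theorem~\ref{thm:crit}.
\end{proof}

\subsection{Finitely many particles}\label{sec:particles}

Let $\mu=\sum_{i=1}^nm_i\delta_{x_i}$ with positive masses and $x\in\R^n$. We absorb the factors $e^{-x_i^2/2}$ in the unknowns. The self-transport plan is then a matrix $\pi$, and the plan from $\mu$ to $\nu$ is $\sum_i\delta_{x_i}\otimes q_i\nu$, where
\[
\pi_{ij}=\alpha_i\alpha_je^{x_ix_j},\qquad q_i(y)=\frac{\gamma_ie^{x_iy}}{T(y)},\qquad T(y)=\sum_{j=1}^n\gamma_je^{x_jy}.
\]
With the normalization $\gamma_n=1$, the vectors $\alpha$ and $\gamma$ are the unique positive solutions of
\begin{equation}\label{eq:system}
\sum_j\pi_{ij}=m_i\quad(1\leq i\leq n),\qquad\int q_i\,\dd\nu=m_i\quad(1\leq i<n).
\end{equation}
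Both systems are non-degenerate. The Jacobian matrix of the first one with respect to $\log\alpha$ is $\mathrm{diag}(m)+\pi$, which is positive definite because $\pi$ is positive semi-definite. That of the second one with respect to $(\log\gamma_i)_{i<n}$ is $(\int(q_i\delta_{ij}-q_iq_j)\dd\nu)_{i,j<n}$. Its quadratic form at $\xi$ is the $\nu$-average of the variance of $(\xi_1,\dots,\xi_{n-1},0)$ under the positive weights $q_i(y)$, so it is positive definite too.

By the implicit function theorem, $\alpha$ and $\gamma$ are analytic in $(x,m)$. They are analytic in $(x,m,\nu)$ if $\nu$ varies in a finite-dimensional affine family. The same is then true of
\begin{equation}\label{eq:E}
E(x,m,\nu)\coloneqq\sum_im_i\log\frac{\gamma_i}{\alpha_i}-\int\log T\,\dd\nu.
\end{equation}
By \eqref{eq:dual}, $E$ differs from $S_1(\mu,\nu)$ by a term which depends only on $\nu$. Proposition~\ref{prop:flow} and \eqref{eq:v} give
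\begin{equation}\label{eq:gradE}
\partial_{x_i}E=-m_iv_\mu(x_i)=\sum_j\pi_{ij}x_j-\int y\,q_i(y)\,\dd\nu(y).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(d)}]
The positions of the atoms solve $m_i\dot x_i=-\partial_{x_i}E$, and they remain bounded by Proposition~\ref{prop:flow}(b). In the variables $\sqrt{m_i}\,x_i$ this is the gradient flow of an analytic function, so it converges by Theorem~\ref{thm:analytic}(a). The limit $\mu_\infty$ is critical, and its repelling atoms have mass at most $\eta$ by Lemma~\ref{lm:repel}.

Define $\omega(\eta)$ as the supremum of $W_2(\mu,\nu)$ over all targets $\nu$ supported in $[-R,R]$, and all $\mu$ which are critical for $\nu$ and have no repelling atom of mass larger than $\eta$. By Lemma~\ref{lm:basic}(b), critical measures have fourth moment at most $(R+2)^4$, so these pairs lie in a compact set.

Suppose that $\omega(\eta)$ does not tend to $0$. Then there are such pairs $(\mu_j,\nu_j)$, with $\eta_j\to0$, which converge to a pair $(\bar\mu,\bar\nu)$ with $\bar\mu\neq\bar\nu$. By Lemma~\ref{lm:cont}, $\bar\mu$ is critical for $\bar\nu$. By Theorem~\ref{thm:crit} it has a repelling atom $\bar x$, of mass $\bar m>0$. On a fixed open interval around $\bar x$ and for $j$ large, the velocity of $\mu_j$ has a positive derivative, hence at most one zero. All the mass that $\mu_j$ gives to this interval is carried by that zero, and it is at least $\bar m/2$ for $j$ large. Thus $\mu_j$ has a repelling atom of mass at least $\bar m/2$, which contradicts $\eta_j\to0$.
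\end{proof}

\subsection{Convergence for rigid targets}

Rigidity concerns critical points with prescribed masses, whereas the flow of a density can exchange mass between clusters. The point of the next proof is that such an exchange costs a proportional amount of energy.

\begin{proposition}\label{prop:conv}
If $\nu$ is rigid, then every flow converges as $t\to+\infty$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of accumulation points of the flow, and suppose that the flow does not converge. By Proposition~\ref{prop:flow}(b), $\Omega$ has at least two elements. So it contains some $\mu^\circ\neq\nu$, which is finitely supported by Lemma~\ref{lm:acc} and Theorem~\ref{thm:crit}.

\medskip
\noindent\emph{Choice of an accumulation point.}
Let $I$ be a bounded open interval containing the support of $\mu^\circ$. The real zeros of $v_\mu$ are those of the entire function $\tb'b-\tb b'$. By Lemma~\ref{lm:cont} and Hurwitz's theorem, the number of zeros of $v_\mu$ in $I$ is bounded for $\mu$ in an open neighborhood $U$ of $\mu^\circ$ which does not contain $\nu$. Among the elements of $\Omega\cap U$ which are supported in $I$, we can therefore choose one with the largest number of atoms. Call it $\bar\mu=\sum_{i=1}^nm_i\delta_{x_i}$, with $x_1<\dots<x_n$.

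Take $\rho>0$ so small that the intervals $I_i=[x_i-2\rho,x_i+2\rho]$ are disjoint and contained in $I$, and that $x_i$ is the only zero of $v_{\bar\mu}$ in $I_i$. By rigidity we can also require
\begin{equation}\label{eq:isolated}
\Crit(\nu,m)\cap(I_1\times\dots\times I_n)=\{x\}.
\end{equation}
Let $\chi_i$ be a smooth function with values in $[0,1]$, supported in $I_i$ and equal to $1$ on $[x_i-\rho,x_i+\rho]$. By Lemma~\ref{lm:cont} there are $\delta,c>0$ such that $|v_\mu|\geq c$ on the support of each $\chi_i'$, for all $\mu$ in the closed ball $B$ of center $\bar\mu$ and radius $\delta$. We reduce $\delta$ so that $B\subset U$ and $\Omega\not\subset B$.

\medskip
\noindent\emph{The masses are frozen.}
There are times $s_j<t_j$, with $s_j\to+\infty$, such that $\mu_{s_j}\to\bar\mu$, the flow remains in $B$ on $[s_j,t_j]$, and $W_2(\mu_{t_j},\bar\mu)=\delta$. Up to extraction $\mu_{t_j}$ converges to some $\hat\mu\in\Omega\cap U$, at distance $\delta$ from $\bar\mu$. For $\mu\in B$ we have $|\chi_i'v_\mu|\leq c^{-1}\|\chi_i'\|_\infty v_\mu^2$, hence
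\[
\Big|\int\chi_i\,\dd(\mu_{t_j}-\mu_{s_j})\Big|\leq\frac{\|\chi_i'\|_\infty}{c}\int_{s_j}^{+\infty}\mathcal I(\mu_t)\,\dd t\longrightarrow0.
\]
Thus $\int\chi_i\dd\hat\mu=m_i$ for all $i$. As the $m_i$ sum to $1$, the measure $\hat\mu$ is supported in $\bigcup_iI_i$ and $\hat\mu(I_i)=m_i$. By the choice of $\bar\mu$ it has at most $n$ atoms, hence exactly one in each $I_i$. Since it is critical, \eqref{eq:isolated} gives $\hat\mu=\bar\mu$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(a)}]
Combine Proposition~\ref{prop:conv} with Theorem~\ref{thm:main}(c).
\end{proof}

\section{Rigidity of the target}\label{sec:rigid}

It remains to prove Theorem~\ref{thm:main}(b), which consists of the two propositions below. We keep the notations of Section~\ref{sec:particles}. By \eqref{eq:gradE}, $\Crit(\nu,m)$ is an analytic subset of the open set $\{x_1<\dots<x_n\}$. If $\nu$ is not rigid, Theorem~\ref{thm:analytic}(b) therefore provides masses $m$ and a non-constant analytic arc
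\begin{equation}\label{eq:arc}
\theta\longmapsto x(\theta)\in\Crit(\nu,m),
\end{equation}
defined for $\theta$ near $0$. The energy $E$ is constant along this arc.

\subsection{Finitely supported targets}

Once the exponentials $e^{x_ix_j}$ and $e^{x_iy}$ are known, the equation $\nabla_xE=0$ is linear in $x$. By a theorem of Ax, such an algebraic dependence cannot hold along a curve.

\begin{proposition}\label{prop:ax}
Every finitely supported target is rigid.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_M$ be the atoms of $\nu$, and suppose that an arc \eqref{eq:arc} exists. We regard $x_i$, $\alpha_i$ and $\gamma_i$ as elements of the field of germs of meromorphic functions of $\theta$ at $0$. Consider the finite family
\[
\mathcal Z\coloneqq\{x_ix_j\}_{i,j}\cup\{x_iy_l\}_{i,l},
\]
and let $\F$ be the subfield generated over $\C$ by the germs $e^z$, for $z\in\mathcal Z$.

The equations \eqref{eq:system} are rational in $\alpha$ and $\gamma$, with coefficients in $\F$. Their Jacobian determinants do not vanish at $\theta=0$, so they are non-zero germs. By Lemma~\ref{lm:jacobi}, all the $\alpha_i$ and $\gamma_i$ are algebraic over $\F$. So are the $\pi_{ij}$ and the $q_i(y_l)$. The matrix $\pi$ is invertible at $\theta=0$, because the points $x_i(0)$ are distinct and the Gaussian kernel is strictly positive definite. By \eqref{eq:gradE},
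\[
x=\pi^{-1}\Big(\sum_l\nu(\{y_l\})\,y_l\,q_i(y_l)\Big)_{1\leq i\leq n}.
\]
Hence the $x_i$, and all the elements of $\mathcal Z$, are algebraic over $\F$.

Let $z_1,\dots,z_r$ be a maximal subfamily of $\mathcal Z$ which is linearly independent over $\mathbb Q$ modulo constants. Each $z\in\mathcal Z$ is a constant plus a rational combination of $z_1,\dots,z_r$. So $\F$ is algebraic over $\C(e^{z_1},\dots,e^{z_r})$, and
\[
\mathrm{trdeg}_\C\,\C(z_1,\dots,z_r,e^{z_1},\dots,e^{z_r})\leq r.
\]
By Theorem~\ref{thm:ax} this forces $r=0$. Then each $x_i^2$ is constant, so the arc is constant, a contradiction.
\end{proof}

\subsection{Generic smooth targets}

Along an arc \eqref{eq:arc}, infinitely many critical points have the same energy. The masses provide only $n-1$ parameters, so for a generic target we expect at most $n-1$ independent coincidences of this kind.

\begin{proposition}\label{prop:generic}
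Let $I$ be a non-trivial compact interval and $\kappa\in\{0,1,\dots,\infty\}$. Let $\mathcal D$ be the Baire space of positive probability densities in $\mathcal C^\kappa(I)$. Then the non-rigid targets form a meagre subset of $\mathcal D$.
\end{proposition}

\begin{proof}
\emph{An arc spans infinitely many directions.}
Consider an arc \eqref{eq:arc}, with the corresponding exponential sums $T_\theta$. We claim that the meromorphic functions $T_\theta'/T_\theta$ span a space of infinite dimension.

In a finite-dimensional space of meromorphic functions, the residues at finitely many suitable points determine the residues at all points. The residues of $T_\theta'/T_\theta$ are the orders of the zeros of $T_\theta$, and are integers. So if the claim fails, only countably many sets of complex zeros, with multiplicities, occur among the $T_\theta$. By Hadamard's factorization theorem, two exponential sums with the same zeros differ by a factor $Ce^{\lambda y}$, and then the two configurations are translates of each other. Summing \eqref{eq:gradE} over $i$ shows that both have the same mean as $\nu$, so they are equal. The arc would thus have a countable image, which is absurd.

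\medskip
\noindent\emph{Reduction to a rank condition.}
Let $\sigma_j$ be the Legendre polynomial of degree $j\geq1$ on $I$. These polynomials have zero integral, and a continuous function which is orthogonal to all of them is constant. Given configurations $x^0,\dots,x^n\in\R^n$ with the same masses, and their exponential sums $T_0,\dots,T_n$, define the $n\times L$ matrix
\[
A_{lj}\coloneqq\int_I\log\frac{T_l(y)}{T_0(y)}\,\sigma_j(y)\,\dd y,\qquad1\leq l\leq n,\quad1\leq j\leq L.
\]
Let $\mathcal N_{n,L}$ be the set of $\nu\in\mathcal D$ for which there exist $m$ and $x^0,\dots,x^n$ such that
\begin{equation}\label{eq:coincide}
x^l\in\Crit(\nu,m)\ \text{ and }\ E(x^l,m,\nu)=E(x^0,m,\nu)\ \text{ for all }l,\qquad\mathrm{rank}\,A=n.
\end{equation}
If $\nu\in\mathcal D$ is not rigid, the first step provides $n+1$ points on an arc such that the functions $\log(T_l/T_0)$, $1\leq l\leq n$, are linearly independent modulo constants. By analyticity they remain so on $I$, and $A$ has rank $n$ for $L$ large. Thus every non-rigid target in $\mathcal D$ belongs to some $\mathcal N_{n,L}$.

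If we restrict $(m,x^0,\dots,x^n)$ to a compact set of positive masses and ordered configurations, and require $\det(AA^\top)\geq1/p$ for an integer $p$, we obtain a closed subset of $\mathcal D$ by Lemma~\ref{lm:cont}. So $\mathcal N_{n,L}$ is a countable union of closed sets, and it suffices to prove that it has empty interior.

\medskip
\noindent\emph{Dimension count.}
Fix $\nu\in\mathcal D$, and let $\nu_w\coloneqq\nu+\sum_{j\leq L}w_j\sigma_j$ for $w$ in a small open ball of $\R^L$. The tuples $(w,m,x^0,\dots,x^n)$ which satisfy \eqref{eq:coincide} for $\nu_w$ form an analytic subset of an open set. By Theorem~\ref{thm:analytic}(c) it is a countable union of submanifolds.

Let $(\dot w,\dot m,\dot x^0,\dots,\dot x^n)$ be tangent to one of them at a given point, and differentiate the equalities between energies. The derivatives in $x^l$ vanish by criticality. By \eqref{eq:system}, the expression \eqref{eq:E} is stationary with respect to $\gamma$, and $\alpha$ does not depend on $w$. So $\partial_{w_j}E=-\int_I\sigma_j\log T\,\dd y$, and we obtain
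\[
A\dot w=\Lambda\dot m,
\]
where the linear map $\Lambda$ depends only on the point. Since $\sum_i\dot m_i=0$, the right hand side lies in a subspace of $\R^n$ of dimension at most $n-1$. As $A$ is onto, $\dot w$ lies in a proper subspace of $\R^L$. Thus the projection of each submanifold on the variable $w$ is nowhere a submersion, and its image is Lebesgue negligible by Sard's theorem. Hence $\nu_w\notin\mathcal N_{n,L}$ for almost every small $w$, and $\nu$ is not an interior point of $\mathcal N_{n,L}$.
\end{proof}

\section{Conclusion and outlook}

In the variable $b$, the stationary points of \eqref{eq:SF} are described by a linear differential operator and a positivity property. On the line this shows that each of them, apart from the target, has an atom that a density cannot converge onto. It gives a positive answer to the one-dimensional case of the question of \cite{CCL}, for all empirical targets and for generic smooth ones. Three points are not addressed here.

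\emph{Non-rigid targets.} If every compactly supported target is rigid, then Theorem~\ref{thm:main}(a) holds without exception. The proof of Proposition~\ref{prop:ax} needs a finite family of exponentials, and does not extend as it stands.

\emph{Rates.} Our arguments use compactness and give no rate, either in time or for the function $\omega$. A rate in time would have to depend on how concentrated $\mu_0$ is, since a narrow density stays close to a single particle for a long time.

\emph{Higher dimensions.} The identity \eqref{eq:Vstar} has an analogue in $\R^d$, but Rolle's theorem does not, and we make no claim for $d\geq2$.

\appendix

\section{Background on analytic sets and transcendence}

We collect the classical results used in Sections~\ref{sec:long} and~\ref{sec:rigid}. An analytic subset of an open set of $\R^p$ is the common zero set of finitely many real analytic functions on it.

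\begin{theorem}[\cite{loja,BM}]\label{thm:analytic}
The following hold.
\begin{thmenum}
\item If $F$ is real analytic on $\R^p$, every bounded solution of $\dot x=-\nabla F(x)$ on $[0,+\infty)$ converges as $t\to+\infty$.
\item Through every non-isolated point of an analytic set passes a non-constant analytic arc contained in this set.
\item An analytic set is a countable union of analytic submanifolds.
\end{thmenum}
\end{theorem}

\begin{theorem}[{Ax \cite[Theorem 3]{ax}}]\label{thm:ax}
Let $r\geq1$, and let $z_1,\dots,z_r$ be germs of holomorphic functions at $0\in\C$. Assume that no non-trivial rational linear combination of them is constant. Then the field $\C(z_1,\dots,z_r,e^{z_1},\dots,e^{z_r})$ has transcendence degree at least $r+1$ over $\C$.
\end{theorem}

\begin{lemma}\label{lm:jacobi}
Let $\F$ be a field of characteristic zero. Assume that elements $\xi_1,\dots,\xi_s$ of an extension of $\F$ solve a system of $s$ rational equations with coefficients in $\F$, whose Jacobian determinant at $\xi$ is not zero. Then all the $\xi_i$ are algebraic over $\F$.
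\end{lemma}

\begin{proof}
Let $\partial$ be a derivation of $\F(\xi)$ which vanishes on $\F$. Applying it to the equations shows that $\partial\xi$ belongs to the kernel of the Jacobian matrix, so $\partial=0$. A finitely generated extension with no non-zero derivation over the base field is algebraic \cite[Chapter VIII, Section 5]{lang}.
\end{proof}

\end{document}
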